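\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Rips}{\mathrm{Rips}}
\newcommand{\mw}{\mathrm{mw}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
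\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mag}{Mag}

\title{Persistent Magnitude of Compact Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the persistent magnitude of Govc and Hepworth extends from
finite to compact subsets of $\R^d$.  Suppose that simplices are filtered by a
continuous, monotone, translation invariant and homogeneous function of their
convex hulls.  We show that the magnitude converges on finite samples of every
polytope if and only if this function is Minkowski additive.  Up to scale,
exactly one rotation invariant filtration qualifies, and it is given by mean
width.

The resulting invariant is Lipschitz stable in the Hausdorff metric,
independently of the number of points.  It does not increase under
contractions, it is a linear combination of intrinsic volumes on convex sets,
and it detects dimension, volume, surface area and total mean curvature.  We
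also answer two questions of Govc and Hepworth: their bounds for the Rips
magnitude of the circle hold for arbitrary samples, whereas on a manifold of
dimension at least two, arbitrarily dense samples can have any real number as
their Rips magnitude.
\end{abstract}

\maketitle

\section{Introduction}

Persistent magnitude assigns a number to the barcode of a finite data set.  In
this paper we ask when that number has a limit as the data fill out a compact
shape, and what the limit knows about the shape.

\subsection{Background}

Leinster's \emph{magnitude}~\cite{Leinster} measures the effective number of
points of a metric space.  For compact subsets of Euclidean space it determines
the Minkowski dimension~\cite{MeckesDim} and the volume~\cite{BC}, and for
suitable domains the surface area and total mean curvature~\cite{GG}.  Several
other hopes for it have been disappointed.  Leinster and Willerton~\cite{LW}
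conjectured that the magnitude of a convex body is a fixed linear combination
of its intrinsic volumes, and this was disproved by Barcel\'o and
Carbery~\cite{BC}.  Stability, which is essential for use with data, is also a
problem.  Magnitude is nowhere Gromov--Hausdorff continuous on finite
spaces~\cite{KRY}, although its logarithm is Lipschitz on those with
nonnegative weightings~\cite{Hiyoshi}.  Pendyala~\cite{Pendyala} recently
proved that it is Hausdorff continuous at finite subsets of
finite-dimensional positive definite normed spaces (see also~\cite{KL}), but
discontinuous on convex subsets of $\ell_1^3$.  He also showed that dilating a
space of negative type can decrease its magnitude.

Govc and Hepworth~\cite{GH} expressed magnitude as a signed, exponentially
weighted count of the bars of a certain barcode.  They called this count
\emph{persistent magnitude}, and proposed applying it to other persistent
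homology theories in order to obtain new invariants.  Their main example was
\emph{Rips magnitude}.  They found that it converges on finite samples of an
interval, but oscillates between two explicit bounds on equally spaced samples
of the Euclidean circle.  They asked whether these bounds persist for arbitrary
samples, whether there are similar results for higher-dimensional spheres and
manifolds, and whether a general definition for infinite spaces is possible.
O'Malley, Kali\v{s}nik and Otter~\cite{OKO} studied the \v{C}ech version,
\emph{alpha magnitude}.  They defined it for a compact set as the limit over
finite subsets, provided that the limit exists, and computed it in examples.

\subsection{Results}

The Rips and \v{C}ech filtrations measure a simplex by its diameter and by its
circumradius.  Both are instances of the following notion.  A \emph{size
function} on $\R^d$ is a map $\delta$ from nonempty convex polytopes to
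$[0,\infty)$ which is translation invariant, increasing under inclusion,
Hausdorff continuous, and satisfies $\delta(tP)=t\delta(P)$ for $t>0$.  Write
$\delta(A)=\delta(\conv A)$ for finite $A$.  Filtering the simplices on a
finite set $X$ by $\delta$ gives a barcode, with persistent magnitude
\[
  |X|_\delta=\sum_{\emptyset\ne A\subseteq X}(-1)^{\#A-1}e^{-\delta(A)}.
\]
We call $\delta$ a \emph{width} if
\[
  \delta(P)=\int_{S^{d-1}}\max_{x\in P}\langle x,u\rangle\,d\rho(u)
\]
for a finite positive measure $\rho$ with $\int u\,d\rho(u)=0$.  Equivalently,
$\delta(P+Q)=\delta(P)+\delta(Q)$ for all $P$ and $Q$.  Our main result is that
widths are the only size functions for which the programme of~\cite{GH} reaches
compact sets.

\begin{maintheorem}\label{thm-A}
For a size function $\delta$ on $\R^d$ the following are equivalent.
\begin{enumerate}
\item For every convex polytope $X$, the numbers $|A|_\delta$ have a finite
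limit as the finite subset $A\subseteq X$ tends to $X$ in the Hausdorff metric
$d_H$.
\item $|\cdot|_\delta$ extends to a Hausdorff continuous function on all
nonempty compact subsets of $\R^d$.
\item $|\cdot|_\delta$ is positive, and its logarithm is Lipschitz for $d_H$.
\item $\delta$ is a width.
\end{enumerate}
The rotation invariant size functions with these properties are the
nonnegative multiples of the mean width.
\end{maintheorem}

Thus Rips and alpha magnitude both fail to exist for some convex polygons, and
there is a single isometry invariant replacement for them.  Normalise mean
width to be the first intrinsic volume $V_1$, and write
$|X|_\mw=|X|_{V_1}$ for the \emph{mean width magnitude}.  Its filtration has
the same vertices and edges as the Rips filtration at every scale; only the
higher simplices are delayed.  Let $\omega_j$ be the volume of the unit
$j$-ball.

\begin{maintheorem}\label{thm-B}
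Let $X,Y\subseteq\R^d$ be nonempty and compact, and let $t>0$.
\begin{enumerate}
\item $\bigl|\log|tX|_\mw-\log|tY|_\mw\bigr|\le\sqrt{2\pi d}\;t\,d_H(X,Y)$.
\item $|\psi(X)|_\mw\le|X|_\mw$ for every $1$-Lipschitz map
$\psi\colon X\to\R^m$.
\item If $X$ is convex, then $|tX|_\mw=\sum_{j=0}^d\omega_jV_j(X)(t/2)^j$.
\item Leinster's magnitude satisfies $\Mag(X)\le|X|_\mw\le C_d\Mag(X)$.
\item The function $t\mapsto|tX|_\mw$ determines the volume and the upper and
lower Minkowski dimensions of $X$.  If $X$ is a smooth domain and $d\ge2$, it
also determines the area and total mean curvature of $\partial X$.
\end{enumerate}
\end{maintheorem}

Part~(3) has the form conjectured for magnitude in~\cite{LW}, with different
constants.  Together with part~(1), it lets us read all the intrinsic volumes
of a convex body from the barcodes of arbitrary noisy samples converging to it
(Corollary~\ref{cor-bars}).  The construction also applies to geodesic spheres,
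whose magnitude we compute in every dimension.

Finally we answer the two questions about asymptotics of Rips magnitude.

\begin{maintheorem}\label{thm-C}
Let $t>0$.  Every finite subset $A$ of the Euclidean unit circle satisfies
\[
  |tA|_\Rips\le e^{-2t}+2\pi t\sum_{q\ \mathrm{odd}}\frac1q\,
  e^{-2t\cos\frac{\pi}{2q}}\sin\frac{\pi}{2q},
\]
and $|tA|_\Rips\ge e^{-2t}+2\pi t-o(1)$ as $A$ tends to the circle.  In a
connected Riemannian manifold or Euclidean submanifold of dimension at least
two, every finite set has finite supersets $A$ for which $|tA|_\Rips$ is any
prescribed real number.
\end{maintheorem}

Some ingredients are well known.  The integral description of monotone
Minkowski additive functionals is due to Firey~\cite{Firey}, and Bryant and
Tupper~\cite{BT} study them as \emph{linear diversities}.  We will identify
$|X|_\mw$ with the expected number of cells of a Poisson hyperplane
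tessellation that meet $X$.  For convex $X$ this number is a classical
computation in stochastic geometry (see~\cite{SW} for the subject), and the
polynomial in Theorem~\ref{thm-B}(3), evaluated at $t/2$, is Meckes's upper
bound for $\Mag(tX)$ in~\cite{MeckesIV}.

\subsection{Organisation}

Section~\ref{sec-background} collects the background.  In
section~\ref{sec-width} we prove that widths have stable magnitude, and in
section~\ref{sec-classification} we prove the converse, completing
Theorem~\ref{thm-A}.  Section~\ref{sec-mw} studies mean width magnitude and
completes Theorem~\ref{thm-B}.  Section~\ref{sec-rips}, which depends only on
section~\ref{sec-background}, proves Theorem~\ref{thm-C}.

\subsection{Open Questions}

\begin{itemize}
\item Does the ball minimise $|X|_\mw$ among compact sets of given volume?
\item Which Riemannian manifolds admit an intrinsic filtration, agreeing with
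the Rips filtration on edges, whose persistent magnitude converges?
\item Does the mean width filtration have a small model, comparable to the
alpha complex for the \v{C}ech filtration?
\end{itemize}

\section{Background on magnitude and convex geometry}
\label{sec-background}

Sets whose magnitude we take are always nonempty.  We write $\#A$ for
cardinality and $\BB$ for the closed unit ball of $\R^d$.

\subsection{Persistent magnitude}

Let $X$ be a finite set and let $\delta$ be a nonnegative increasing function
on its nonempty subsets.  The complexes $K_s=\{A:\delta(A)\le s\}$ form a
filtration.  If its homology over a field has bars $[a_i,b_i)$ in degrees
$k_i$, then its persistent magnitude function is
\begin{equation}\label{eq-bars}
  |tX|_\delta=\sum_i(-1)^{k_i}(e^{-a_it}-e^{-b_it}),\qquad t>0,
\end{equation}
with $e^{-\infty}=0$.  Computing the Euler characteristic from homology and
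from simplices gives, as in~\cite[Sections 5 and 7]{GH},
\begin{equation}\label{eq-euler}
  |tX|_\delta=\int_0^\infty\chi(K_s)\,te^{-ts}\,ds
  =\sum_{\emptyset\ne A\subseteq X}(-1)^{\#A-1}e^{-t\delta(A)}.
\end{equation}
For a size function this is also the magnitude of the dilated set $tX$.  For
$\delta=\diam$ on a metric space we write $\calR_s(X)$ for $K_s$ and
$|tX|_\Rips$ for the magnitude.

\begin{remark}[Repeated points]\label{rem-repeat}
If $X$ is listed as $x_1,\ldots,x_n$, possibly with repetitions, then the last
sum in~\eqref{eq-euler} may be taken over subsets of the index set.  Indeed, if
$x_i=x_j$ with $i\ne j$, then the subsets containing $i$ cancel in pairs on
adding or removing $j$.  So for continuous $\delta$ the magnitude is a
continuous function of $(x_1,\ldots,x_n)$, for each fixed $n$.
\end{remark}

For Leinster's magnitude of a compact set $X\subseteq\R^d$ we use the formula
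\begin{equation}\label{eq-mag}
  \Mag(X)=\sup_w\frac{\bigl(\sum_xw(x)\bigr)^2}
  {\sum_{x,y}w(x)w(y)e^{-\|x-y\|}},
\end{equation}
where $w$ ranges over nonzero finitely supported real functions on
$X$~\cite{Leinster,MeckesPD}.

\subsection{Convex geometry}

The support function of a compact set $K$ is
$h_K(u)=\max_{x\in K}\langle x,u\rangle$.  The intrinsic volumes $V_j(K)$ of a
compact convex set are defined by Steiner's formula
$\vol(K+r\BB)=\sum_j\omega_{d-j}V_j(K)r^{d-j}$, and do not depend on the
ambient dimension.  We need three classical theorems.

\begin{theorem}[Tsirelson~\cite{Tsirelson}]\label{thm-tsirelson}
If $G$ is a $j\times d$ matrix of independent standard Gaussians, then
$V_j(K)=\frac{(2\pi)^{j/2}}{j!\,\omega_j}\,\E\vol_j(GK)$.
\end{theorem}

In particular $V_1(K)=\sqrt{2\pi}\,\E h_K(g)$ for a standard Gaussian vector
$g$.  So $V_1$ is a width, it gives each segment its length, and
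$V_1(\BB)\le\sqrt{2\pi d}$.

\begin{theorem}[Sudakov~\cite{Sudakov}]\label{thm-sudakov}
If $A\subseteq\R^d$ is finite and $\psi\colon A\to\R^m$ is $1$-Lipschitz, then
$V_1(\conv\psi(A))\le V_1(\conv A)$.
\end{theorem}

A real function $\delta$ on convex polytopes is a \emph{valuation} if
$\delta(P\cup Q)+\delta(P\cap Q)=\delta(P)+\delta(Q)$ whenever $P\cup Q$ is
convex.

\begin{theorem}[McMullen~\cite{McMullen}]\label{thm-mcmullen}
If $\delta$ is a translation invariant valuation and $P,Q$ are convex
polytopes, then $\delta(mP+nQ)$ is a polynomial in the nonnegative integers
$m$ and $n$.
\end{theorem}

\section{Magnitude of width filtrations}
\label{sec-width}

In this section we show that for a width the alternating
sum~\eqref{eq-euler} is the total mass of a positive measure, and we deduce
stability.  It is convenient to forget the ambient space and remember each
point $x$ only as the function $u\mapsto\langle x,u\rangle$.

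\subsection{Positivity}

\begin{definition}[Centred families]
A \emph{centred family} $f=(f_i)_{i\in I}$ is a finite family of integrable
real functions, each of integral zero, on a $\sigma$-finite measure space
$(\Omega,\rho)$.  For nonempty $A,C\subseteq I$ we put
\[
  \delta_f(A)=\int\max_{i\in A}f_i\,d\rho,\qquad
  \Theta_f(C)=\sum_{C\subseteq A\subseteq I}
  (-1)^{\#(A\setminus C)}e^{-\delta_f(A)},
\]
and we let $M(f)=\sum_{\emptyset\ne A\subseteq I}(-1)^{\#A-1}e^{-\delta_f(A)}$.
\end{definition}

\begin{lemma}[Positivity]\label{lem-positive}
The numbers $\Theta_f(C)$ are nonnegative, and for nonempty $A\subseteq I$,
\begin{equation}\label{eq-theta}
  e^{-\delta_f(A)}=\sum_{C\supseteq A}\Theta_f(C),\qquad
  M(f|_A)=\sum_{C\cap A\ne\emptyset}\Theta_f(C).
\end{equation}
In particular $1\le M(f|_A)\le M(f)\le\#I$.
\end{lemma}

\begin{proof}
The first identity is M\"obius inversion, and the second follows from it by
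inclusion--exclusion.  To prove positivity, fix $c\in C$.  Take a Poisson
process with intensity $\rho\times ds$ on the set of
$(\omega,s)\in\Omega\times(0,\infty)$ with $s<\max_i(f_i-f_c)(\omega)$, which
has finite measure.  Let $Z$ be the random set of those $i$ such that
$(f_i-f_c)(\omega)\le s$ at every point $(\omega,s)$ of the process.  If
$c\in A$, then $A\subseteq Z$ with probability
\[
  \exp\Bigl(-\int\max_{i\in A}(f_i-f_c)\,d\rho\Bigr)=e^{-\delta_f(A)}.
\]
Hence $\Theta_f(C)$ is the probability that $Z=C$.  The final inequalities
follow because $\sum_{C\ni i}\Theta_f(C)=1$ for each $i$.
\end{proof}

\subsection{Comparison and stability}

Although the terms of $M(f)$ have both signs, it responds monotonically to a
change of filtration.

\begin{proposition}[Comparison]\label{prop-compare}
Let $f$ and $g$ be centred families with the same index set, on possibly
different measure spaces.  If $\delta_{-g}(A)\le\delta_{-f}(A)+\eps$ for all
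nonempty $A$, then $M(g)\le e^\eps M(f)$.
\end{proposition}

\begin{proof}
For $0\le s\le1$ let $f^s$ be the family $((1-s)f,sg)$ on the disjoint union of
the two measure spaces.  It is centred, and
$\delta_{f^s}=(1-s)\delta_f+s\delta_g$.  Integrating the maximum--minimum
identity
$\sum_{\emptyset\ne A\subseteq C}(-1)^{\#A-1}\max_Af_i=\min_Cf_i$ gives
\begin{equation}\label{eq-maxmin}
  \sum_{\emptyset\ne A\subseteq C}(-1)^{\#A}\delta_f(A)=\delta_{-f}(C),
\end{equation}
and likewise for $g$.  By Lemma~\ref{lem-positive},
\begin{align*}
  \frac{d}{ds}M(f^s)
  &=\sum_{A\ne\emptyset}(-1)^{\#A}\bigl(\delta_g(A)-\delta_f(A)\bigr)
    \sum_{C\supseteq A}\Theta_{f^s}(C)\\
  &=\sum_{C\ne\emptyset}\Theta_{f^s}(C)
    \bigl(\delta_{-g}(C)-\delta_{-f}(C)\bigr)\le\eps M(f^s).
\end{align*}
Divide by $M(f^s)$ and integrate.
\end{proof}

\begin{theorem}[Stability]\label{thm-stable}
Let $\delta$ be the width defined by a measure $\rho$ of total mass $m$.  Then
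\[
  \bigl|\log|X|_\delta-\log|Y|_\delta\bigr|\le m\,d_H(X,Y)
\]
for all finite $X,Y\subseteq\R^d$, and the constant $m$ is optimal.
Consequently $|\cdot|_\delta$ has a unique continuous extension to compact
sets.  It satisfies the same inequality, and $|X|_\delta$ is the supremum of
$|A|_\delta$ over finite $A\subseteq X$.
\end{theorem}

\begin{proof}
List $X$ and $Y$, with repetitions, as $(x_i)$ and $(y_i)$ so that
$\|x_i-y_i\|\le d_H(X,Y)$.  The centred families $f_i=\langle x_i,\cdot\rangle$
and $g_i=\langle y_i,\cdot\rangle$ satisfy
$|\delta_{-f}-\delta_{-g}|\le m\,d_H(X,Y)$.  Proposition~\ref{prop-compare} and
Remark~\ref{rem-repeat} give the inequality.  Finite sets are dense among
compact ones, and magnitude is increasing by Lemma~\ref{lem-positive}, which
gives the claims about the extension.  Finally, \eqref{eq-maxmin} shows that
$|tA|_\delta=1+t\delta(-A)+O(t^2)$ as $t\to0$.  For finite $A\subseteq\BB$ we
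have $d_H(tA,\{0\})\le t$, and $\delta(-A)$ can be arbitrarily close to $m$.
\end{proof}

For $\delta=V_1$ we have $m=V_1(\BB)$, and this proves
Theorem~\ref{thm-B}(1).

\section{Filtrations with convergent magnitude}
\label{sec-classification}

Theorem~\ref{thm-stable} gives the implication $(4)\Rightarrow(3)$ of
Theorem~\ref{thm-A}, and $(3)\Rightarrow(2)\Rightarrow(1)$ is immediate.  Here
we prove $(1)\Rightarrow(4)$.  Every size function on $\R$ is a multiple of
length, so we assume that $d\ge2$.

Fix a size function $\delta$ and put $\phi=e^{-\delta}$.  For $\psi$ equal to
$\delta$ or $\phi$, a finite set $S$, and points $a,b$, write
\[
  \partial\psi(S;a,b)=\psi(S)-\psi(S\cup\{a\})-\psi(S\cup\{b\})
  +\psi(S\cup\{a,b\}).
\]
This vanishes whenever $a$ or $b$ lies in $\conv S$.  The heart of the matter
is the following statement.

\begin{proposition}[Exchange identity]\label{prop-exchange}
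Suppose that $\delta$ satisfies condition \textup{(1)} of Theorem~\ref{thm-A}.
If the segment $[a,b]$ meets $\conv S$, then $\partial\delta(S;a,b)=0$.
\end{proposition}

The idea is to place many small copies of $S\cup\{a,b\}$ in a row.  Convexity
prevents the copies from interacting, so their contributions to the magnitude
add up to a definite amount.  The difficulty is that a sample of a polytope
must also contain many other points, and we remove their influence in two
stages.

\subsection{A row of small copies}\label{subsec-row}

Let $K=\conv S$.  Suppose that $0$ is an interior point of $K$, and that
$a=-\alpha v$ and $b=\beta v$ lie outside $K$, where $v$ is a unit vector and
$\alpha,\beta>0$.  Put $G=S\cup\{a,b\}$.  We can fix $L>\diam G$ such that
\begin{equation}\label{eq-shadow}
  \conv(S\cup\{y\})\text{ contains $a$ or $b$ whenever }
  y\in G+kLv,\ k\in\Z\setminus\{0\}.
\end{equation}
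Indeed, let $y=sv+z$ with $z\in G$ and $s\ge L$, and put $\theta=\beta/s$.
Then $b=\theta y+(1-\theta)z'$ with $z'=-\theta z/(1-\theta)$, and $z'\in K$ if
$L$ is large.  Negative $s$ is treated in the same way using $a$.

Fix a vector $z_*$.  For $n\ge1$ let $\eps=1/(nL)$, and for $1\le i\le n$ let
$S_i,a_i,b_i$ be the images of $S,a,b$ under
\[
  x\longmapsto z_i+\eps x,\qquad z_i=\eps z_*+(i/n)v.
\]
We call the union of these $n$ disjoint copies of $G$ the \emph{row}.  Given a
finite set $F$ disjoint from the row, possibly empty, consider the sets
\begin{equation}\label{eq-samples}
  F\cup\bigcup_{i=1}^n\bigl(\{a_i,b_i\}\cup T_i\bigr),\qquad T_i\subseteq S_i.
\end{equation}
Let $m_0$ be the average of their magnitudes over the choices in which every
$\#T_i$ is even, and let $m_1$ be the average over those in which every $\#T_i$
is odd.  Define $\Lambda_n(F)=2^{\#S-1}(m_0-m_1)$.

\begin{lemma}\label{lem-row}
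We have
\[
  \Lambda_n(F)=-\sum_{i=1}^n\sum_{B\subseteq F}(-1)^{\#B}\,
  \partial\phi(S_i\cup B;a_i,b_i).
\]
In particular, $\Lambda_n(\emptyset)\to\partial\delta(S;a,b)/L$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
Fix $i$ and the sets $T_j$ for $j\ne i$, and let $Y$ be the
set~\eqref{eq-samples} with $T_i=\emptyset$.  Expand $|Y\cup T|_\delta$
using~\eqref{eq-euler} and take the alternating sum over $T\subseteq S_i$.
Only the subsets containing all of $S_i$ survive, so
\[
  \sum_{T\subseteq S_i}(-1)^{\#T}|Y\cup T|_\delta
  =-\sum_{B\subseteq Y\setminus\{a_i,b_i\}}(-1)^{\#B}\,
  \partial\phi(S_i\cup B;a_i,b_i).
\]
By~\eqref{eq-shadow}, a term on the right vanishes if $B$ contains a point of
another copy of $G$.  Hence only the terms with $B\subseteq F$ remain, and the
sum does not depend on the $T_j$.  The left side is $2^{\#S-1}$ times the
difference between the averages over even and over odd $T$.  Changing the
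required parity of $T_1,\ldots,T_n$ one at a time now gives the formula.  The
last claim holds because
$\partial\phi(S_i;a_i,b_i)=-\eps\,\partial\delta(S;a,b)+O(\eps^2)$.
\end{proof}

\subsection{Proof of the exchange identity}

Assume condition~(1).  We use it in the following form.
\begin{itemize}
\item[$(*)$] Let $X$ be a convex polytope and let $\eta>0$.  If the finite set
$F\subseteq X$ is sufficiently close to $X$, then $|\Lambda_n(F)|\le\eta$ for
every $n$ such that the row lies in $X\setminus F$.
\end{itemize}
This holds because all the sets~\eqref{eq-samples} are then at least as close
to $X$ as $F$ is.

\begin{lemma}\label{lem-chord}
In the setting of section~\ref{subsec-row}, suppose that $K$ contains a segment
parallel to $[a,b]$ and strictly longer than it.  Then
$\partial\delta(S;a,b)=0$.
\end{lemma}

\begin{proof}
Shrinking the segment slightly towards $0$ moves it into the interior of $K$.
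So there are $\lambda>1$ and an open cube $W$ such that
$p+\lambda[a,b]\subseteq K$ for all $p\in W$.  The cube misses the line $\R v$,
since $K$ meets this line inside $[a,b]$.  We claim that
\begin{equation}\label{eq-wedge}
  \conv(S\cup\{-sp+uv\})\text{ contains $a$ or $b$ if }
  p\in W,\ u\in\R,\ s\ge\tfrac1{\lambda-1}.
\end{equation}
To see this, combine $p+\lambda[a,b]$ and $-sp+uv$ with weights $s/(s+1)$ and
$1/(s+1)$.  The result is a segment in $\R v$ at least as long as $[a,b]$.  The
convex hull therefore meets $\R v$ in a closed interval of at least this
length, and the interval contains $0$.  It must contain $a$ or $b$.

Consider the open convex cone
\[
  Q=\{-sp+uv: s>0,\ p\in W,\ u\in\R\}.
\]
It is invariant under translation by $\R v$ and disjoint from $\R v$.  Choose
$z_*$ with $z_*+G\subseteq Q$, and let $X$ be the polytope
$\overline Q\cap[-2,2]^d$.  The row lies in $X$ for large $n$.  Given $\eta>0$,
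choose $F\subseteq X\cap Q$ as in~$(*)$.  It is disjoint from the row for large
$n$.  If $y=-sp+uv\in F$, then
\[
  \frac{y-z_i}{\eps}\in-\frac s\eps\Bigl(p+\frac\eps s z_*\Bigr)+\R v.
\]
For large $n$ these points satisfy~\eqref{eq-wedge}, for all $i$ and all
$y\in F$.  Thus every term with $B\ne\emptyset$ in Lemma~\ref{lem-row}
vanishes, and $\Lambda_n(F)=\Lambda_n(\emptyset)$.  Letting $n\to\infty$ gives
$|\partial\delta(S;a,b)|\le L\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-exchange}]
We may assume that $a,b\notin\conv S$.  By adding a small cube centred at the
origin to $\conv S$, and using the continuity of $\delta$, we may also assume
that $[a,b]$ meets the interior of $\conv S$.  After a translation we are in
the setting of section~\ref{subsec-row}.  Take $z_*=0$ and $X=[-2,2]^d$.

Given $\eta>0$, choose disjoint finite sets
$F_0,\ldots,F_d\subseteq X\setminus\R v$, each close enough to $X$ for~$(*)$,
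such that any $d+1$ points of their union are affinely independent.  Write
$F_J=\bigcup_{j\in J}F_j$.  Lemma~\ref{lem-row} gives
\begin{equation}\label{eq-fat}
  \sum_{J\subseteq\{0,\ldots,d\}}(-1)^{\#J}\Lambda_n(F_J)
  =(-1)^d\sum_{i=1}^n\sum_B(-1)^{\#B}\,\partial\phi(S_i\cup B;a_i,b_i),
\end{equation}
where $B$ now ranges over those subsets of $F_0\cup\cdots\cup F_d$ that meet
every $F_j$.

Fix such a set $B$.  Its convex hull contains a ball, whose radius $r>0$ does
not depend on $n$.  For large $n$ this ball has a chord parallel to
$[a_i,b_i]$ and longer than it.  Hence
\[
  \partial\delta(S_i\cup B;a_i,b_i)=0,
\]
either trivially, if $a_i$ or $b_i$ lies in $P=\conv(S_i\cup B)$, or else by
Lemma~\ref{lem-chord} applied to $P-z_i$.  Next, $a_i$ and $b_i$ are within
distance $L\eps$ of $P$, and $P+L\eps\BB$ lies in a translate of
$(1+L\eps/r)P$.  By monotonicity and homogeneity, the four values of $\delta$
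in the last display differ by $O(\eps)$, uniformly in $i$.  Taylor's theorem
now gives $\partial\phi(S_i\cup B;a_i,b_i)=O(\eps^2)$.

The right side of~\eqref{eq-fat} is therefore $O(n\eps^2)$, which tends to
zero.  On the left, each term with $J\ne\emptyset$ has absolute value at most
$\eta$ for large $n$.  It follows that
$|\partial\delta(S;a,b)|\le2^{d+1}L\eta$, and $\eta$ was arbitrary.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Assume~(1).  We first show that $\delta$ is a valuation.  Let $P$ and $Q$ be
polytopes with convex union, and with vertices $p_1,\ldots,p_k$ and
$q_1,\ldots,q_l$.  Each segment $[p_i,q_j]$ meets $P\cap Q$, by connectedness.
Let $S_{ij}$ consist of the vertices of $P\cap Q$ together with
$p_1,\ldots,p_i$ and $q_1,\ldots,q_j$.  Proposition~\ref{prop-exchange} gives
\[
  \delta(S_{i-1,j-1})-\delta(S_{i,j-1})-\delta(S_{i-1,j})+\delta(S_{ij})=0.
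\]
Summing over $i$ and $j$ yields
$\delta(P\cap Q)-\delta(P)-\delta(Q)+\delta(P\cup Q)=0$.

For arbitrary polytopes $P$ and $Q$, the polynomial of
Theorem~\ref{thm-mcmullen} is homogeneous of degree one, and so
$\delta(P+Q)=\delta(P)+\delta(Q)$.  We conclude as in~\cite{Firey}.  The rule
$h_P-h_Q\mapsto\delta(P)-\delta(Q)$ is a well-defined linear functional on a
subspace of $C(S^{d-1})$, and it is positive because $\delta$ is monotone.  The
subspace contains a strictly positive function, so the functional extends to a
positive functional on $C(S^{d-1})$, that is, to a finite measure $\rho$.  As
$\delta$ vanishes on points, $\int u\,d\rho=0$.  Thus $\delta$ is a width.  If
$\delta$ is rotation invariant, we may average $\rho$ over all rotations, and
$\delta$ is a multiple of $V_1$.
\end{proof}

\begin{example}[Rips and alpha magnitude]
The unit square is the sum of two unit segments, but its diameter is less than
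$2$ and its circumradius is less than $1$.  So neither of these size functions
is a width in the plane.  In particular there is a convex polygon whose alpha
magnitude, in the sense of~\cite{OKO}, does not exist.
\end{example}

The theory of Leinster's magnitude for compact sets is developed in positive
definite spaces.  The same class is forced on us here.

\begin{corollary}[Normed spaces]
Let $\|\cdot\|$ be any norm on $\R^d$.  There is a size function that satisfies
the conditions of Theorem~\ref{thm-A} and has $\delta([x,y])=\|x-y\|$ if and
only if the normed space is positive definite.
\end{corollary}

\begin{proof}
A width has $\delta([0,x])=\frac12\int|\langle x,u\rangle|\,d\rho(u)$.
Conversely any norm of this form comes from a width, since $\rho$ may be taken
even.  These are the norms of finite-dimensional subspaces of $L_1$, which are
precisely the positive definite ones~\cite[Section 3]{MeckesPD}.
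\end{proof}

\section{Mean width magnitude}
\label{sec-mw}

We now study the invariant singled out by Theorem~\ref{thm-A}.  Since
\[
  \diam A\le V_1(\conv A)\le\sqrt{2\pi d}\,\diam A,
\]
its filtration is multiplicatively interleaved with the Rips filtration.  On
subsets of a line the two coincide.

\subsection{Basic properties}

\begin{proposition}\label{prop-basic}
Let $X,Y\subseteq\R^d$ be compact.
\begin{enumerate}
\item If $\psi\colon X\to\R^m$ is $1$-Lipschitz, then
$|\psi(X)|_\mw\le|X|_\mw$.  In particular $|X|_\mw$ depends only on the metric
space $X$, and $|tX|_\mw$ is nondecreasing in $t$.
\item If $X\cap Y\ne\emptyset$, then
$|X\cup Y|_\mw+|X\cap Y|_\mw\le|X|_\mw+|Y|_\mw$.  Equality holds if every
segment from $X$ to $Y$ meets $X\cap Y$.
\item There is $c_d>0$ such that, for any maximal $1$-separated $N\subseteq X$,
\[
  c_d\,\#N\le\Mag(X)\le|X|_\mw\le e^{\sqrt{2\pi d}}\,\#N.
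\]
Hence the upper and lower limits of $\log|tX|_\mw/\log t$ as $t\to\infty$ are
the upper and lower Minkowski dimensions of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For finite $X$, part~(1) follows from Theorem~\ref{thm-sudakov} and
Proposition~\ref{prop-compare} with $\eps=0$.  Taking suprema gives the general
case.

For part~(2), suppose first that $X$ and $Y$ are finite, and let $\Theta$ be
the measure of Lemma~\ref{lem-positive} for $X\cup Y$.  By~\eqref{eq-theta},
the right side minus the left side is the mass of those $C$ that meet $X$ and
$Y$ but not $X\cap Y$.  This proves the inequality.  If some point of $X\cup Y$
lies in $\conv C$ but not in $C$, then the terms defining $\Theta(C)$ cancel in
pairs.  This proves the case of equality.  For compact sets, take finite
approximating subsets $X_0\subseteq X$ and $Y_0\subseteq Y$, and add to both
the same finite approximating subset of $X\cap Y$.  In the case of equality,
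include in the latter a point of each segment from $X_0$ to $Y_0$.  Then pass
to the limit.

For part~(3), let $w$ be a function on a finite subset $A$ of $X$, and put
$w(C)=\sum_{x\in C}w(x)$.  By~\eqref{eq-theta},
\[
  \sum_xw(x)=\sum_C\Theta(C)w(C),\qquad
  \sum_{x,y}w(x)w(y)e^{-\|x-y\|}=\sum_C\Theta(C)w(C)^2.
\]
The Cauchy--Schwarz inequality bounds the quotient in~\eqref{eq-mag} by
$\sum_C\Theta(C)=|A|_\mw$, which gives the middle inequality.  The first
follows by taking $w=1$ on $N$, because $\sum_{y\in N}e^{-\|x-y\|}$ is bounded
in terms of $d$ alone.  The last follows from Theorem~\ref{thm-stable}, since
$d_H(X,N)\le1$ and $|N|_\mw\le\#N$.
\end{proof}

\subsection{Convex sets}

Consider the Poisson process of hyperplanes $\{x:\langle g,x\rangle=s\}$ whose
intensity is $t\sqrt{\pi/2}$ times the product of Gaussian measure in $g$ and
Lebesgue measure in $s$.  Its law is invariant under isometries.  Its
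\emph{cells} are the components of the complement of the hyperplanes.

\begin{lemma}\label{lem-cells}
For compact $X$, the expected number of cells meeting $X$ is $|tX|_\mw$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-tsirelson}, the number of hyperplanes meeting a convex set
$K$ is Poisson with mean $tV_1(K)$.  So a finite set $A$ lies in one cell with
probability $e^{-tV_1(\conv A)}$.  For finite $X$ the claim follows by
inclusion--exclusion within each cell.  In general, take an increasing sequence
of finite subsets with dense union.  Cells are open, so monotone convergence
applies.
\end{proof}

\begin{theorem}[Convex sets]\label{thm-convex}
For compact convex $K\subseteq\R^d$,
\[
  |tK|_\mw=\sum_{j=0}^d\omega_jV_j(K)\,(t/2)^j.
\]
\end{theorem}

\begin{proof}
Working in its affine hull, we may assume that $K$ has nonempty interior $U$.
Almost surely the hyperplanes are in general position.  The number of cells
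meeting $U$ is then the number of subfamilies, including the empty one, whose
intersection meets $U$.  This follows by induction, since adding a hyperplane
$H$ adds one cell for each cell into which the others cut $U\cap H$.  The flat
$\{x:Gx=s\}$ meets $U$ exactly when $s\in GU$.  So the expected number of such
subfamilies of size $j$ is
\[
  \frac{(t\sqrt{\pi/2})^j}{j!}\,\E\vol_j(GU)=\omega_jV_j(K)(t/2)^j
\]
by Theorem~\ref{thm-tsirelson}, and it is zero for $j>d$.
\end{proof}

\begin{corollary}[Intrinsic volumes from barcodes]\label{cor-bars}
Let $X_n$ be any finite subsets of $\R^d$ converging to a compact convex set
$K$ in the Hausdorff metric.  Let $[a_i,b_i)$ be the finite bars of the mean
width filtration of $X_n$, with degrees $k_i$.  Then for $1\le j\le d$,
\[
  \sum_i(-1)^{k_i}(b_i^j-a_i^j)\longrightarrow
  (-1)^{j-1}\frac{j!\,\omega_j}{2^j}V_j(K)\qquad\text{as }n\to\infty.
\]
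\end{corollary}

\begin{proof}
Let $m$ be the value of $V_1$ on a ball containing all the $X_n$.  Conditioning
on the number of hyperplanes meeting the ball gives
$|tX_n|_\mw=e^{-mt}\sum_kc_{n,k}(mt)^k/k!$ with $0\le c_{n,k}\le2^k$.  These
entire functions of $t$ are bounded by $e^{3m|t|}$, and they converge for
$t>0$.  By Vitali's theorem their Taylor coefficients converge to those of
$|tK|_\mw$.  Now use~\eqref{eq-bars}, in which the only infinite bar is
$[0,\infty)$.
\end{proof}

\begin{example}[Geodesic spheres]
Let $\mu$ be the uniform measure of mass $\pi$ on $S^d$, and let $1_x$ be the
indicator function of the hemisphere centred at $x$.  The functions
$(1_x,-1_x)$, on two copies of $(S^d,\mu)$, form centred families.  The
resulting filtration gives a simplex the measure of the set of great spheres
that split it, and so gives an edge its geodesic length.  As in
Lemma~\ref{lem-cells}, the supremum of the magnitudes of finite subsets is the
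expected number of cells formed by a Poisson number of great spheres, with mean
$\pi t$.  By Lemma~\ref{lem-positive} and Remark~\ref{rem-repeat} it is also
their limit as the subsets tend to $S^d$.  For $k\ge1$ generic great spheres,
Schl\"afli's formula gives $2\sum_j\binom kj$ cells, summed over
$j=d,d-2,d-4,\ldots$ with $j\ge0$.  For $k=0$ there is one cell.  The magnitude
function is therefore
\[
  2\sum_{\substack{0\le j\le d\\ j\equiv d\ (2)}}\frac{(\pi t)^j}{j!}
  -(-1)^de^{-\pi t}.
\]
The constant term of the polynomial is $\chi(S^d)$.  For $d=1$ we obtain
$2\pi t+e^{-\pi t}$, the lower limit found in~\cite{GH} for the Rips magnitudes
of geodesic cycles.
\end{example}

\subsection{Asymptotics}

For a compact domain $X$ with smooth boundary, let $H$ be the sum of the
principal curvatures of $\partial X$, with the sign that makes it positive for
a ball.  As in the convex case, put $V_d(X)=\vol X$,
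$V_{d-1}(X)=\frac12\operatorname{area}(\partial X)$ and
$V_{d-2}(X)=\frac1{2\pi}\int_{\partial X}H$.

\begin{theorem}\label{thm-asymptotic}
For every compact $X\subseteq\R^d$,
\[
  |tX|_\mw=\omega_d\vol(X)(t/2)^d+o(t^d)\qquad\text{as }t\to\infty.
\]
If $X$ is a smooth domain and $d\ge2$, then
\[
  |tX|_\mw=\sum_{j=d-2}^d\omega_jV_j(X)(t/2)^j+o(t^{d-2}).
\]
\end{theorem}

\begin{proof}
Take the hyperplane process with $t=1$.  At most $2^k$ cells meet $\BB$, where
$k$ is the Poisson number of hyperplanes meeting $\BB$.  They all lie in the
cell $Z'\supseteq\BB$ cut out by the remaining hyperplanes, which is
independent of $k$.  The diameter of $Z'$ has all moments.  Indeed, fix small
neighbourhoods of the $2d$ signed coordinate directions.  The nearest remaining
hyperplane with outer normal in a given neighbourhood lies at distance $1$ plus
an exponential variable, and $\diam Z'$ is at most a constant times the largest
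of these distances.

It follows that the centroids of the cells have finite intensity $\gamma$, and
that the typical cell $Z$, with centroid at $0$, has $\E(\diam Z)^d<\infty$.
Put $Y=-Z$, $R=\sup_{y\in Y}\|y\|$ and $\eps=1/t$.  Campbell's
formula~\cite{SW} and Lemma~\ref{lem-cells} give
\begin{equation}\label{eq-campbell}
  |tX|_\mw=\gamma\,\E\vol(tX+Y)=\gamma\,t^d\,\E\vol(X+\eps Y).
\end{equation}
The sets $X+\eps Y$ decrease to $X$ as $\eps\to0$, so the last expectation
tends to $\vol X$.  Theorem~\ref{thm-convex} identifies $\gamma$ as
$\omega_d/2^d$.  This proves the first claim.

Now let $X$ be a smooth domain with outer normal $\nu$ and signed distance
function $\sigma$, negative inside.  Let $\II_p$ be the Hessian form of
$\sigma$ at $p\in\partial X$.  It has $\nu$ in its kernel and trace $H$.  Fix a
small $c>0$.  When $\eps R\le c$, $0\le s\le\eps R$ and $y\in Y$,
\[
  \sigma(p+s\nu-\eps y)=s-\eps\langle\nu,y\rangle+\tfrac12\eps^2\II_p(y)
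  +O(\eps^3R^3).
\]
So, up to an error $O(\eps^3R^3)$, the set $X+\eps Y$ occupies the normal at
$p$ as far as
\[
  s_p=\sup_{y\in Y}\bigl(\eps\langle\nu,y\rangle-\tfrac12\eps^2\II_p(y)\bigr).
\]
The volume element in normal coordinates is $(1+sH+O(s^2))\,ds\,dp$.  Hence
\[
  \vol(X+\eps Y)=\vol X+\int_{\partial X}\bigl(s_p+\tfrac12Hs_p^2\bigr)dp
  +O(\eps^3R^3).
\]
For each $p$, by isotropy, $\langle\nu,\cdot\rangle$ almost surely has a unique
maximiser $y_\nu$ on $\overline Y$.  The quantity
$\eps^{-2}(s_p-\eps\langle\nu,y_\nu\rangle)$ is $O(R^2)$ and tends to
$-\frac12\II_p(y_\nu)$.  On the remaining event $\eps R>c$, each of
$\vol(X+\eps Y)$, $\vol X$ and $\eps R$ is $O(\eps^dR^d)$, and so contributes
$o(\eps^2)$ in expectation.  By isotropy again, the first two moments of
$\langle\nu,y_\nu\rangle$ are constants, and $\E\,\II_p(y_\nu)$ is a constant
times $H(p)$.  Dominated convergence gives
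\[
  \E\vol(X+\eps Y)=V_d(X)+c_1\eps V_{d-1}(X)+c_2\eps^2V_{d-2}(X)+o(\eps^2),
\]
with $c_1$ and $c_2$ depending only on $d$.  Substitute this
into~\eqref{eq-campbell}, and find the constants by applying
Theorem~\ref{thm-convex} to a ball.
\end{proof}

Together with Theorem~\ref{thm-stable}, Proposition~\ref{prop-basic} and
Theorem~\ref{thm-convex}, this proves Theorem~\ref{thm-B}.

\section{Rips magnitude of circles and manifolds}
\label{sec-rips}

Theorem~\ref{thm-A} does not by itself rule out finite upper and lower limits
for Rips magnitude.  We show that they exist for the Euclidean circle, and
never for a manifold of higher dimension.  We give both statements first and
then their proofs.

\subsection{The Euclidean circle}

Parametrise the unit circle by $\R/\Z$.  An arc of length $r\le\frac12$ in this
parameter has chord $2\sin\pi r$.  Put
\[
  w(r)=2\pi t\cos(\pi r)\,e^{-2t\sin\pi r},
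\]
a decreasing function on $[0,\frac12]$.

\begin{theorem}\label{thm-circle}
Every finite subset $A$ of the Euclidean unit circle satisfies
\[
  |tA|_\Rips\le e^{-2t}+\sum_{l=0}^\infty\frac1{2l+1}\,
  w\Bigl(\frac l{2l+1}\Bigr).
\]
If all gaps of $A$ in $\R/\Z$ are at most $g\le\frac12$, then
$|tA|_\Rips\ge e^{-2t}+w(g)$.
\end{theorem}

The upper bound is the series in Theorem~\ref{thm-C}, and $w(g)\to2\pi t$ as
$g\to0$, uniformly for bounded $t$.  Govc and Hepworth showed that equally
spaced sets approach both bounds.  So these are the upper and lower limits over
all finite subsets, which answers the question in~\cite[Section 9.2]{GH}.  The
upper bound is also the supremum over all finite subsets, which is their first
proposed definition of the Rips magnitude of the circle.

\subsection{Manifolds of higher dimension}

\begin{theorem}\label{thm-manifold}
Let $M$ be a connected smooth manifold of dimension at least two, with either a
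Riemannian distance or the Euclidean distance from a smooth embedding.  For
every finite $F\subseteq M$, every $t>0$ and every $\lambda\in\R$, there is a
finite set $A$ with $F\subseteq A\subseteq M$ and $|tA|_\Rips=\lambda$.
\end{theorem}

In particular, for $S^d$ with $d\ge2$ and either of its usual metrics, the
lower and upper limits of Rips magnitude are $-\infty$ and $+\infty$.

\subsection{Proofs}

For the circle we use the dynamical description of Rips complexes due to
Adamaszek, Adams and Motta~\cite{AA,AAM}, recalling the part that we need.  The
additional ingredient is a bound on the lifetime of a periodic point.

\begin{proof}[Proof of Theorem~\ref{thm-circle}]
Lift $A$ to a periodic subset of $\R$, and write $x^+$ for the successor of a
point $x$ in it.  For $0\le r<\frac12$ let $f_r(x)$ be its last point in
$[x,x+r]$, and let $K_r=\calR_{2\sin\pi r}(A)$.  We claim that
\begin{equation}\label{eq-orbits}
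  \chi(K_r)=\sum_{l\ge0}\frac1{2l+1}\,\#\{x\in A:f_r^{2l+1}(x)=x+l\}.
\end{equation}
Suppose that $v$ is not in the image of $f_r$.  Then $f_r(v)\ge v^+$, so $v$
and $v^+$ are adjacent.  A neighbour $y>v$ satisfies $v^+\le y\le f_r(v^+)$,
and a neighbour $u<v$ satisfies $f_r(u)\ge v^+$.  Thus the link of $v$ is a
cone with apex $v^+$.  Deleting $v$ changes neither the homotopy type, nor
$f_r$ on the remaining points, nor the periodic points.

We may therefore assume that $f_r$ is surjective.  It is then a shift by $k$
places, where $n=\#A$ and $k/n\le r<\frac12$, and $K_r$ is the clique complex of
the $k$-th power of an $n$-cycle.  By Adamaszek~\cite[Corollary 6.7]{Adamaszek},
this is a wedge of $n-2k-1$ spheres of dimension $2l$ if $k/n=l/(2l+1)$, and an
odd-dimensional sphere if there is no such $l$.  In the first case both sides
of~\eqref{eq-orbits} equal $n/(2l+1)$, and in the second both vanish.

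Now fix $x$ and $l$, and let $J(x,l)$ be the set of $r\in[0,\frac12)$ with
$f_r^{2l+1}(x)=x+l$.  Each such $r$ is at least $l/(2l+1)$.  Moreover $J(x,l)$
has length at most $x^+-x$.  For if $r\in J(x,l)$ and $r'\ge r+x^+-x$, then
monotonicity of $f_r(y)$ in both $r$ and $y$ gives
\[
  f_{r'}^{2l}(x)+r'\ge f_r^{2l}(x)+r+x^+-x\ge x^++l,
\]
so that $f_{r'}^{2l+1}(x)\ge x^++l$.

By~\eqref{eq-euler} and~\eqref{eq-orbits},
\[
  |tA|_\Rips=e^{-2t}+\sum_{l\ge0}\frac1{2l+1}\sum_{x\in A}\int_{J(x,l)}w(r)\,dr.
\]
The gaps $x^+-x$ sum to $1$ and $w$ is decreasing, which gives the upper bound.
For the lower bound keep only $l=0$, for which $J(x,0)=[0,x^+-x)$.
\end{proof}

For manifolds we make the Euler characteristic exponentially large on a range
of scales that is only polynomially short.  Pairs of small clusters with large
Rips homology appear in work of Goff~\cite{Goff}.  Here we must also allow for
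curvature, and prevent cancellation between scales.  Write $\bar\chi=1-\chi$,
which is multiplicative under joins.

\begin{proof}[Proof of Theorem~\ref{thm-manifold}]
By rescaling we may take $t=1$.  The magnitude of $F\cup\{x_1,\ldots,x_k\}$ is
a continuous function on the connected space $M^k$, by
Remark~\ref{rem-repeat}.  So it suffices to show that the magnitudes of finite
supersets of $F$ are unbounded above and below.

\emph{Step 1: a small hexagon.}
Choose a chart centred at a point outside $F$, orthonormal at that point, and
work in one coordinate plane.  The squared distance is smooth near the centre.
So $\eta^{-1}\dist(\eta x,\eta y)$ tends to $\|x-y\|$ as $\eta\to0$, with all
derivatives, on compact sets away from the diagonal.  Take a regular hexagon of
small diameter $\eta$ about the centre, with opposite pairs of vertices
$(p,q)$, $(p',q')$ and $(p'',q'')$.  Put $\ell=\dist(p,q)$.  For any
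$s\in[\ell,1.01\ell]$ we can slide $q'$ and $q''$ along their diagonals until
\[
  \dist(p',q')=\dist(p'',q'')=s.
\]
For small $\eta$, which we now fix, non-opposite vertices stay within distance
$0.89\ell$ of one another, and all six stay more than $3\ell$ from $F$.

Choose coordinates $(u,a)$ centred at $p$ and $(v,b)$ centred at $q$ in our
plane, with $a=\dist(\cdot,q)-\ell$ and $b=\dist(p,\cdot)-\ell$.  The function
$\dist-\ell-a-b$ vanishes when $(u,a)=0$ and when $(v,b)=0$.  Its mixed
derivative in $u$ and $v$ at the origin is nonzero, since this is so for the
Euclidean distance and $\eta$ is small.  Rescale $v$ to make this derivative
$2$.  Then
\begin{equation}\label{eq-taylor}
  \dist=\ell+a+b+2uv+O(\tau^3)\quad\text{when }u,v=O(\tau),\ a,b=O(\tau^2).
\end{equation}

\emph{Step 2: two clusters.}
Let $n$ be large, $h=n^{-4}$ and $\tau=nh$, so that $\tau^2=o(h)$ and
$\tau^3=o(h^2)$.  For $1\le k\le n$ and $i,j\in\{-1,0,1\}$ define points near
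$p$ and $q$ by
\begin{align*}
  x_{k,i}&:\quad u=(10k+i)h,\quad a=2i^2h^2-u^2,\\
  y_{k,j}&:\quad v=(10k-j)h,\quad b=2j^2h^2-v^2.
\end{align*}
Let $N$ be the set of these $6n$ points.  By~\eqref{eq-taylor},
\[
  \dist(x_{k,i},y_{k',j})
  =\ell+h^2\bigl(2i^2+2j^2-(10(k-k')+i+j)^2+o(1)\bigr).
\]
The integer in the bracket is $(i-j)^2$ if $k=k'$, and is negative otherwise.
So for $r\in[\ell+h^2/4,\ell+3h^2/4]$ the only non-edges of $\calR_r(N)$ are
the pairs $x_{k,i},y_{k,j}$ with $i\ne j$.  The complex is then a join of $n$
factors, each consisting of two filled triangles connected by three edges.
Each factor has $\bar\chi=2$, and so $\bar\chi(\calR_r(N))=2^n$.  Put
\[
  I_n(s)=\int_{0.9\ell}^s\bar\chi(\calR_r(N))\,e^{-r}\,dr.
\]
Since $2^nh^2\to\infty$, we can choose $s_n$ to be one of $\ell+h^2/4$ and
$\ell+3h^2/4$ in such a way that $|I_n(s_n)|\to\infty$.

\emph{Step 3: both signs.}
Position $q'$ and $q''$ using $s=s_n$, and let
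\[
  A'=F\cup N\cup\{p',q'\},\qquad A''=A'\cup\{p'',q''\}.
\]
We will show that
\begin{equation}\label{eq-signs}
  |A'|_\Rips=I_n(s_n)+O(1),\qquad|A''|_\Rips=-I_n(s_n)+O(1),
\end{equation}
which finishes the proof.  Let $C\tau$ bound the diameters of the two clusters,
and split the integral~\eqref{eq-euler} into ranges.

For $0.9\ell\le r\le2\ell$, the complex is the disjoint union of $\calR_r(F)$
and the join of $\calR_r(N)$ with the complexes on the one or two extra pairs.
Each pair has $\bar\chi=-1$ for $r<s_n$, and $\bar\chi=0$ for $r\ge s_n$.  This
range contributes the right sides of~\eqref{eq-signs}.

For $C\tau<r<0.9\ell$ and for $r>2\ell$, each cluster is a simplex, and either
no edges or all edges join the two.  Two points of one cluster with the same
neighbours outside $N$ therefore have the same closed neighbourhood, and one of
them can be deleted without changing $\chi$.  This leaves a number of vertices
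bounded in terms of $\#F$, so these ranges contribute $O(1)$.

For $r\le C\tau$, the clusters are disconnected from each other and from the
remaining points.  In the first cluster the values of $u$ are distinct
multiples of $h$, and distances equal $c|u-u'|+O(\tau^2)$ for a constant $c>0$.
So among any three of its points, the outer two in the order of $u$ are
furthest apart.  In every subset of the cluster, the link of the first point is
thus a simplex or empty.  Deleting points in order shows that the cluster has
$0\le\chi\le3n$.  The same holds for the second cluster, so this range
contributes $O(n\tau)=o(1)$.
\end{proof}

\end{document}
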